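\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{proof}{\noindent{\bf Proof\ }}{\hfill$\Box$\medskip}

\title{A short proof that Maker builds spanning trees quickly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Clemens, Ferber, Glebov, Hefetz and Liebenau showed that, in the Maker-Breaker game on the edges of a large complete graph $K_n$, Maker can build any given spanning tree of bounded maximum degree within $n+1$ moves. We give a short and self-contained proof of this theorem. It rests on two lemmas, each of which serves both for trees with a long bare path and for trees with many leaves.
\end{abstract}

\section{Introduction}

A Maker-Breaker game is specified by a finite set, the \emph{board}, and a family of its subsets, the \emph{winning sets}. Breaker and Maker alternately claim one unclaimed element of the board, and Breaker starts. Maker wins once she owns a whole winning set; see~\cite{Beck} for background. For a tree $T$ on $n$ vertices, the \emph{tree embedding game} $(E(K_n),\mathcal T_n)$ has the edges of $K_n$ as its board and the copies of $T$ as its winning sets.

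Maker needs at least $n-1$ moves to win this game. Hefetz, Krivelevich, Stojakovi\'c and Szab\'o~\cite{HKSS} showed that this number suffices when $T$ is a long path. Ferber, Hefetz and Krivelevich~\cite{FHK} obtained the bound $n+o(n)$ for all trees whose maximum degree is at most a small power of $n$. For bounded degrees, Clemens, Ferber, Glebov, Hefetz and Liebenau~\cite{CFGHL} proved the following theorem. It is optimal up to one move, since, as they observed, the complete binary tree requires $n$ moves.

\begin{theorem}[Theorem 1.1 in~\cite{CFGHL}]\label{main}
For every positive integer $\Delta$ there is an integer $n_0$ with the following property. If $n\ge n_0$ and $T$ is a tree with $n$ vertices and maximum degree at most $\Delta$, then Maker can win $(E(K_n),\mathcal T_n)$ within $n+1$ moves.
\end{theorem}

The proof in~\cite{CFGHL}, which is the only one we are aware of, consists of two separate arguments. If $T$ has a long bare path, a potential function is used to embed the rest of $T$, and the path is completed by a variant of the Hamilton cycle strategy of Hefetz and Stich~\cite{HS}. Otherwise $T$ has many leaves. A different strategy then embeds most of $T$, and the remaining leaves are attached by an inductive argument whose base is a bipartite variant of the perfect matching strategy of~\cite{HKSS}. The proofs of both variants are omitted in~\cite{CFGHL}.

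Our proof treats both kinds of trees with the same two lemmas and uses no outside result. Lemma~\ref{forest} embeds all but a bounded part of $T$ without wasting a move. Lemma~\ref{finish} completes either a perfect matching or a Hamilton cycle, wasting at most two moves. Its main point is that one greedy rule reduces Breaker's graph on the unfinished vertices from bounded \emph{average} degree to a matching. This replaces the induction and both of the imported strategies.

Several ingredients come from earlier work. The division into bare paths and leaves appears in~\cite{Kri} and~\cite{FHK}. The potential in Lemma~\ref{forest} is that of~\cite[Theorem 2.1]{CFGHL}, extended here to closed vertices. Covering vertices of large degree first is an idea used in~\cite[Lemma 3.5]{CFGHL}. Building a matching, merging its edges into a path and closing the path by P\'osa rotations~\cite{Posa} is the plan of~\cite{HKSS}. The way we absorb a dangerous vertex into a path of length three in Section~\ref{sec:leaves} is taken from~\cite{FHK,CFGHL}.

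After fixing notation in Subsection~\ref{sec:notation}, we prove the two lemmas in Sections~\ref{sec:forest} and~\ref{sec:finish}. Theorem~\ref{main} is deduced in Section~\ref{sec:tree}, and Section~\ref{sec:remarks} discusses what remains open.

\subsection{Notation and terminology}\label{sec:notation}

We write $v(G)$, $e(G)$ and $\Delta(G)$ for the number of vertices, the number of edges and the maximum degree of a graph $G$. For a vertex set $A$, we write $e_G(A)$ for the number of edges inside $A$ and $d_G(v,A)$ for the number of neighbors of $v$ in $A$. A path in a tree is \emph{bare} if its interior vertices have degree $2$ in the tree.

The current graphs of Maker and Breaker are $M$ and $B$, and unclaimed edges are \emph{free}. A \emph{round} is a move of Breaker followed by a move of Maker. Every stage of a strategy consists of whole rounds. While Maker is embedding a forest, a vertex of $K_n$ is \emph{taken} if it is the image of a vertex of the forest, and \emph{available} otherwise.

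\section{Embedding almost spanning forests}\label{sec:forest}

In this section we show that Maker can embed an almost spanning forest in optimal time while keeping Breaker's degrees into the unused vertices bounded.

\begin{lemma}\label{forest}
Let $\Delta\ge2$ and let $F$ be a forest with $\Delta(F)\le\Delta$ and $v(F)\le n-\Delta^2$. Playing on $E(K_n)$, Maker can build a copy of $F$ in $e(F)$ moves so that, after her last move, the set $A$ of available vertices satisfies $d_B(v,A)\le\Delta^2$ for every $v\in V(K_n)$.
\end{lemma}

\begin{proof}
Root every component of $F$ and map the roots to distinct vertices of $K_n$. Let $A$ be the current set of available vertices. For a taken vertex $w$, let $r(w)$ be the number of its children which are not yet embedded. Call $w$ \emph{open} if $r(w)>0$ and \emph{closed} otherwise. In each move Maker claims a free edge $wz$ with $w$ open and $z\in A$, and maps a new child of $w$ to $z$. Put
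\[
\phi(w)=\max\{0,\ d_B(w,A)+r(w)-\Delta\},\qquad
\psi=e_B(A)+\sum_{w\text{ taken}}\phi(w).
\]
We show that Maker can ensure $\psi\le\binom\Delta2$ at the end of every round. This suffices, since then $d_B(v,A)\le\psi+\Delta\le\Delta^2$ for every vertex $v$.

Initially $\psi=0$, and a move of Breaker raises $\psi$ by at most $1$. At Maker's turn, every open vertex $w$ therefore satisfies
\[
d_B(w,A)\le\left(\tbinom\Delta2+1\right)+(\Delta-1)\le\Delta^2<|A|,
\]
so she can move from any open vertex. Suppose that she claims $wz$, and let $d=d_B(z,A)$. Then $e_B(A)$ drops by $d$ and no old term $\phi$ increases. The new term $\phi(z)$ is at most $\max\{0,d-1\}$, because $r(z)\le\Delta-1$. Hence $\psi$ does not increase. Moreover, it decreases in each of the following cases:
\begin{description}
\item[(i)] $\phi(w)>0$;
\item[(ii)] $z$ is adjacent in $B$ to a vertex of $A$, or to a taken vertex $w'$ with $\phi(w')>0$.
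\end{description}

It remains to find such a move when $\psi>\binom\Delta2$. If some open vertex $w$ has $\phi(w)>0$, Maker uses (i). Otherwise, either $e_B(A)>\binom\Delta2$, or some closed vertex $w'$ has $\phi(w')>0$ and hence $d_B(w',A)>\Delta$. In both cases more than $\Delta$ vertices $z\in A$ satisfy (ii). Any open vertex $w$ now has $d_B(w,A)<\Delta$, so it is joined to one of them by a free edge.
\end{proof}

\section{Completing a matching or a cycle}\label{sec:finish}

In this section we study two games on a set $W$ of $2k$ vertices.
\begin{description}
\item[(PM)] The set $W$ is split into two sides $X$ and $Y$ of size $k$. The board consists of the edges between the sides, and the winning sets are the perfect matchings.
\item[(HC)] A perfect matching $N$ of $W$ is given. The board consists of all other pairs in $W$. The winning sets are the perfect matchings whose union with $N$ is a Hamilton cycle on $W$.
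\end{description}
In both games we allow Breaker to spend moves outside the board. Throughout this section, $B$ contains only his board edges.

\begin{lemma}\label{finish}
Let $C\ge1$ and let $k$ be sufficiently large with respect to $C$. Suppose that, at the start of {\rm(PM)} or {\rm(HC)}, Breaker owns at most $Ck$ board edges, Maker owns none, and every vertex of $W$ lies in at least $k/2$ free board edges. Then Maker, moving second, can win within $k+2$ moves.
\end{lemma}

\begin{proof}
During her first $k-1$ moves, Maker's graph $M$ will be a matching. Let $S$ be the set of vertices of $W$ not covered by $M$, write $|S|=2m$, and let $G=B[S]$. In (HC), the graph $M\cup N$ will consist of $m$ disjoint paths whose set of endpoints is $S$. Two vertices of $S$ are \emph{partners} if they lie on opposite sides in (PM), or on different paths in (HC). Maker \emph{covers} $x\in S$ by claiming a free edge from $x$ to a partner; this preserves the structure just described.

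A \emph{greedy move} is the following. Maker picks a vertex $x$ of maximum degree in $G$. Among the partners $y$ of $x$ for which $xy$ is free, she picks one of maximum degree in $G$, and she claims $xy$. We use two observations.
\begin{description}
\item[(a)] If $m\ge2$, then every $x\in S$ has at least $m$ partners. So Maker can cover $x$ whenever $d_G(x)<m$.
\item[(b)] A round in which Maker moves greedily does not increase $\Delta(G)$. Indeed, if Breaker's new edge raises $\Delta(G)$, then $x$ is one of its ends, so this edge leaves $G$ at once.
\end{description}

Maker's strategy has four stages.

\textbf{Stage I:} She moves greedily until $m=\lfloor k/20\rfloor$. Call a vertex of $S$ \emph{heavy} if its degree in $B$ (not just in $G$) is at least $k/20$ at the end of this stage.

\textbf{Stage II:} As long as $S$ contains a heavy vertex, she covers one.

\textbf{Stage III:} She moves greedily until $m=2$, and then claims any free edge between partners.

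\textbf{Stage IV:} She completes a winning set in three more moves.

The first three stages take $k-1$ moves in total, so it is enough to check that each stage can be carried out. Note that $e(B)\le(C+1)k$ up to Maker's first move of Stage IV.

\medskip
\textbf{Stage I:} Let $t=\lceil k/10\rceil$. Initially, each vertex has at least $k/2$ free edges to partners. By Maker's $j$th turn, an uncovered vertex has lost at most $3j$ of them: at most $j$ to Breaker, $2(j-1)$ to covered vertices, and one to the other end of its own path. So the first $t$ greedy moves are possible.

Let $d$ be the value of $\Delta(G)$ after these moves. By (b), each of them removed at least $d$ edges from $G$. Hence $td\le Ck+t$, and so $d\le10C+1$. By (a) and (b), Maker can finish the stage, and $\Delta(G)\le10C+1$ at its end.

\textbf{Stage II:} There are at most $40(C+1)$ heavy vertices, and each round raises $\Delta(G)$ by at most $1$. Together with (b), this shows that
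\[
\Delta(G)\le D:=50(C+1)
\]
throughout Stages II and III. Since $m\ge k/21>D$ throughout Stage II, Maker can follow this stage by (a).

\textbf{Stage III:} By (a), Maker can move greedily as long as $m\ge2D^2$.

\begin{claim}\label{decay}
At some turn of Maker in Stage III with $m\ge2D^2$, we have $\Delta(G)\le1$.
\end{claim}

\begin{proof}
Suppose not. Consider any such turn, let $\rho=e(G)/m$, and let $xy$ be the edge Maker claims. By assumption, $d_G(x)\ge2$.

In (PM), the $m$ vertices of $S$ on the side opposite to $x$ have total degree $e(G)$, and all but at most $D$ of them are candidates for $y$. In (HC), the $2m$ vertices of $S$ have total degree $2e(G)$, and all but at most $D+2\le2D$ of them are candidates. In both games, averaging gives
\[
d_G(y)\ge\frac{e(G)-D^2}{m}\ge\rho-\frac12 .
\]
As $xy\notin E(G)$, Maker's move removes at least $\rho+3/2$ edges from $G$, and Breaker then adds at most one. At her next turn, the ratio $\rho$ is therefore at most
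\[
\frac{\rho m-\rho-1/2}{m-1}=\rho-\frac1{2(m-1)} .
\]
At her first turn of the stage, $\rho\le D$ and $m\ge k/21$. Since the harmonic series diverges, for large $k$ we have $\sum_{2D^2\le m\le k/21}\frac1{2(m-1)}>D$. Thus $\rho$ becomes negative, which is impossible.
\end{proof}

By Claim~\ref{decay} and (b), at each later turn of Maker in this stage, $G$ is a matching together with at most one further edge. If $m\ge3$, she can move greedily by (a). If $m=2$, there are four pairs of partners and $e(G)\le3$, so one of these pairs is free.

\textbf{Stage IV:} Now $S=\{u,v\}$ and $M=\{x_1y_1,\dots,x_{k-1}y_{k-1}\}$. In (PM), choose the labels so that $u$ and all the $x_i$ lie in $X$. In (HC), choose them so that $M\cup N$ is the path $(u\,x_1y_1\dots x_{k-1}y_{k-1}\,v)$. For all $i<j$, both
\begin{equation}\label{win}
(M\setminus\{x_jy_j\})\cup\{x_jv,\ uy_j\}
\quad\text{and}\quad
(M\setminus\{x_iy_i,x_jy_j\})\cup\{uy_i,\ x_jv,\ x_iy_j\}
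\end{equation}
are winning sets. This is clear in (PM). In (HC), the corresponding Hamilton cycles are $(u\dots x_j\,v\dots y_j\,u)$ and $(u\dots x_i\,y_j\dots v\,x_j\dots y_i\,u)$, where the dots follow the path.

Consider Maker's first turn of this stage. Neither $u$ nor $v$ is heavy, and Breaker has made at most $k/20$ moves since Stage I ended. Hence $d_B(u),d_B(v)\le k/10$. Call an index $i$ \emph{good} if $uy_i$ and $x_iv$ are both free. There are at least $k-1-k/5\ge k/2$ good indices.

Since $e(B)\le(C+1)k$ and $k$ is large, the edge $x_iy_j$ is free for more than $k$ pairs $i<j$ of good indices. So there are good indices $i<j<j'$ for which $x_iy_j$ and $x_iy_{j'}$ are both free. Maker claims $uy_i$. The triples
\[
\{x_jv,\ uy_j,\ x_iy_j\}\quad\text{and}\quad\{x_{j'}v,\ uy_{j'},\ x_iy_{j'}\}
\]
are disjoint, so one of them, say the first, is still entirely free after Breaker's reply. Maker claims $x_jv$, and then whichever of $uy_j$ and $x_iy_j$ is still free. She now owns one of the sets in~\eqref{win}.
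\end{proof}

\section{Building the spanning tree}\label{sec:tree}

In this section we prove Theorem~\ref{main}. We may assume that $\Delta\ge2$. Fix an integer $\ell$ which is large with respect to $\Delta$, and let $n$ be large with respect to $\ell$. Constants hidden in the $O$-notation depend only on $\Delta$. We apply Lemma~\ref{finish} with $C=3\Delta^2$, and we distinguish whether or not $T$ has a bare path with $\ell$ interior vertices.

\subsection{Trees with a long bare path}

Suppose that $T$ has such a path, and let $F$ be the forest obtained by deleting its interior vertices. The idea is to cover the vertices missed by $F$ with short paths and to link these by playing (HC).

\textbf{Stage I:} Maker builds $F$ using Lemma~\ref{forest}. Let $a$ and $b$ be the images of the ends of the bare path. From now on, $A$ denotes the fixed set of the $\ell$ vertices outside the copy of $F$.

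\textbf{Stage II:} Maker claims pairwise disjoint edges inside $A$ for as long as she can. Let $s$ be the number of vertices of $A$ which they miss. She attaches these $s$ vertices, one at a time, to current endpoints of her paths in $A$. In the end, $A$ is covered by $(\ell-s)/2$ disjoint paths of positive length.

\textbf{Stage III:} Let $W$ consist of $a$, $b$ and the endpoints of these paths, so that $|W|=2k$ with $k=(\ell-s)/2+1$. Let $N$ pair $a$ with $b$, and pair the two endpoints of each path. Maker wins (HC) using Lemma~\ref{finish}.

\medskip
Take the Hamilton cycle of Stage III, delete the pair $ab$, and replace each other pair of $N$ by its path. This gives a path in Maker's graph from $a$ to $b$ with interior $A$, which completes a copy of $T$. The number of moves is at most
\[
(n-\ell-2)+(\ell+s)/2+(k+2)=n+1 .
\]

We check that Stages II and III can be carried out. By Lemma~\ref{forest}, until the end of Stage II Breaker owns at most $\Delta^2(\ell+2)+\ell$ edges inside $A\cup\{a,b\}$, apart from $ab$. The $s$ missed vertices form a clique in $B$, so $s=O(\sqrt\ell)$ and $k=\ell/2-O(\sqrt\ell)$. In particular, the above number of edges is at most $3\Delta^2k$.

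Stage II lasts $(\ell+s)/2$ rounds, so during it every vertex has at most $\Delta^2+(\ell+s)/2$ Breaker neighbors in $A$. Once the disjoint edges have been claimed, Maker's paths in $A$ always have $\ell-s$ endpoints. Hence each vertex of $A\cup\{a,b\}$ has free edges to at least
\[
\ell-s-\Delta^2-(\ell+s)/2-2=\ell/2-O(\sqrt\ell)\ge k/2
\]
endpoints of paths not containing it. So Maker can attach the missed vertices. Her only edges inside $W$ belong to $N$, and thus all the hypotheses of Lemma~\ref{finish} hold.

\subsection{Trees with many leaves}\label{sec:leaves}

Suppose that $T$ has no such path, so that every bare path has at most $\ell$ edges. A tree with $t$ leaves has at most $t-2$ vertices of degree at least $3$, so its edges split into fewer than $2t$ bare paths. Hence $T$ has at least $(n-1)/(2\ell)$ leaves. The idea is to attach $\ell$ of them last by playing (PM). Before that, a small subtree is used to absorb the few vertices which would violate the hypotheses of Lemma~\ref{finish}.

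Root $T$ at a vertex which is not a leaf, and let $h=4\Delta^2$. As $n$ is large, there is a vertex $q$ whose subtree has height exactly $3h$. Let $Q$ be the set of proper descendants of $q$; then $|Q|\le\Delta^{3h+1}=O(1)$. Choose a set $L$ of $\ell$ leaves outside $Q$ with pairwise distinct parents. Then $F=T\setminus(Q\cup L)$ is a tree which contains $q$ and these parents.

\textbf{Stage I:} Maker builds $F$ using Lemma~\ref{forest}. Let $X$ be the set of images of the parents of $L$. Call an available vertex \emph{dangerous} if it has more than $\ell/4$ Breaker neighbors in $X$ at the end of this stage. At that moment Breaker owns at most $\Delta^2\ell$ edges between $X$ and the available vertices, so at most $h$ vertices are dangerous.

\textbf{Stage II:} Maker embeds $Q$ in $|Q|$ moves. She starts with a path of length $3h$ descending from $q$, which she builds in $h$ steps of three moves each. In one step, let $w$ be the current end of this path, and let $z$ be an available vertex, dangerous if possible.
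\begin{enumerate}
\item She claims a free edge $zz'$, where $z'$ is available.
\item She claims $wx$, where $x\notin\{z,z'\}$ is an available vertex for which $xw$, $xz$ and $xz'$ are all free.
\item She claims whichever of $xz$ and $xz'$ is still free.
\end{enumerate}
The path is thereby extended by $(w\,x\,z\,z')$ or by $(w\,x\,z'z)$. After $h$ steps, all dangerous vertices are taken. She then embeds the rest of $Q$ one vertex at a time, parents before children.

\textbf{Stage III:} Let $Y$ be the set of the $\ell$ remaining available vertices. Maker wins (PM) on the sides $X$ and $Y$ using Lemma~\ref{finish}.

\medskip
The matching of Stage III completes a copy of $T$, and the number of moves is at most
\[
(n-1-|Q|-\ell)+|Q|+(\ell+2)=n+1 .
\]

We check that Stages II and III can be carried out. Throughout Stage II, at least $\ell$ vertices are available, and every vertex has at most $\Delta^2+|Q|=O(1)$ Breaker neighbors among them. So each required choice excludes only $O(1)$ available vertices and can be made.

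At the end of Stage II, Maker owns no edge between $X$ and $Y$, and Breaker owns at most $\Delta^2\ell+|Q|\le3\Delta^2\ell$ such edges. Every vertex of $X$ lies in $O(1)$ of them. Every vertex of $Y$, not being dangerous, lies in at most $\ell/4+|Q|\le\ell/2$ of them. Thus Lemma~\ref{finish} applies with $k=\ell$. This completes the proof of Theorem~\ref{main}.\hfill$\Box$

\section{Concluding remarks and open problems}\label{sec:remarks}

\textbf{Saving one more move.}
It is conjectured in~\cite{CFGHL} that the bound in Theorem~\ref{main} can be lowered to $n$, and this is proved there for trees with a long bare path. Our argument gives $n+1$ in both cases, so it neither settles the conjecture nor recovers that refinement. The analogous bound of $n$ rounds is known for the Waiter-Client version of the game~\cite{WC}.

\medskip
\noindent\textbf{Where the moves are lost.}
Maker wastes moves only in Stage IV of Lemma~\ref{finish}. According to~\cite[Remark 3.6]{CFGHL}, two wasted moves are unavoidable in (PM) if Breaker starts with a perfect matching. A proof of the conjecture along these lines would therefore have to reach (PM) in a position more favorable to Maker.

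\end{document}
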